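\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{orbit}{Orbit Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On isotopically homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57P05, 54H15; Secondary 54C55, 54F15, 55M10, 55N30}

\begin{abstract}
We prove the following.
\begin{theorem}
Let $X$ be a finite-dimensional, locally compact, isotopically homogeneous separable metric space. Then $X$ is a rational homology manifold, and the following conditions are equivalent.
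\begin{itemize}
\item[(a)] $X$ is a generalized manifold.
\item[(b)] $X$ is locally contractible.
\item[(c)] $\dim_\Q X=\dim X$.
\end{itemize}
All three conditions hold if $\dim X\le 3$.
\end{theorem}
\noindent Three consequences concern the problems of Bing and Borsuk.
\begin{corollary}
The Modified Bing--Borsuk Conjecture is true for isotopically homogeneous spaces: every isotopically homogeneous Euclidean neighborhood retract is a generalized manifold.
\end{corollary}
\begin{corollary}
A $2$-homogeneous Euclidean neighborhood retract that admits even one non-constant isotopy is a generalized manifold.
\end{corollary}
\begin{corollary}
No nondegenerate finite-dimensional isotopically homogeneous continuum is contractible, or even acyclic.
\end{corollary}
\noindent An appendix shows that the Theorem applies to every orbit of a path connected Polish group acting on a finite-dimensional space.
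\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology of the abstract. Spaces are separable and metrizable, except for the total spaces of sheaves and of other local homeomorphisms. Cohomology is sheaf (\v{C}ech) cohomology. Homology is singular unless we say otherwise.

\begin{definition}
An \emph{isotopy} of $X$ is a homeomorphism $(x,t)\mapsto(g_t(x),t)$ of $X\times[0,1]$ with $g_0=\id$. The space $X$ is \emph{isotopically homogeneous} if for all $x,y\in X$ there is an isotopy with $g_1(x)=y$. It is \emph{$2$-homogeneous} if each two-point subset can be carried onto each other one by a homeomorphism of $X$.
\end{definition}

\begin{definition}
A \emph{generalized $n$-manifold} is a Euclidean neighborhood retract (ENR) $X$ such that $H_*(X,X-\{x\};\Z)\cong H_*(\R^n,\R^n-\{0\};\Z)$ for every $x\in X$.
\end{definition}

\begin{definition}
Let $X$ be locally compact and finite-dimensional. Its \emph{rational dimension} $\dim_\Q X$ is the largest $e$ such that $H^e_c(V;\Q)\neq0$ for some open $V\subset X$. Let $\cH_q$ be the sheaf generated by the presheaf $V\mapsto\operatorname{Hom}(H^q_c(V;\Q),\Q)$; this is the rational Borel--Moore homology sheaf. We call $X$ a \emph{rational homology manifold} if $\cH_q=0$ for $q\ne e$ and $\cH_e$ is locally constant with stalk $\Q$.
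\end{definition}

Bing and Borsuk \cite{BB} asked whether every homogeneous ENR is a manifold, and whether a nondegenerate finite-dimensional compact absolute retract can be homogeneous. Bryant and Ferry \cite{BF} have announced counterexamples to the first question in dimensions at least $6$. Their examples are generalized manifolds. Bryant's \emph{Modified Bing--Borsuk Conjecture} asserts that every homogeneous ENR is a generalized manifold. See \cite{V1} for a survey.

Two cases of the modified conjecture are closest to this article. Bredon \cite{Bre1,Bre2} and Bryant \cite{Bry1} proved it when the local homology groups are finitely generated. Answering a question of Quinn \cite{Q}, Bryant \cite{Bry2} proved it when the local homology does not change along \emph{any} path in $X$. Isotopic homogeneity is not visibly a special case of either hypothesis. It gives control of the local homology only along the tracks of isotopies, and a homotopy between two tracks need not consist of tracks. Corollary 1 settles this case. By Corollary 2, the homeomorphism group of a $2$-homogeneous counterexample to the modified conjecture could contain no arc.

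The main part of the Theorem is the implication (c)$\Rightarrow$(a). In the results just quoted, local contractibility is a hypothesis; here it is a conclusion. This bears on Ungar's question whether every finite-dimensional isotopically (``homeotopically'') homogeneous continuum is a manifold \cite[continuum theory problem 83]{P}. The proof shows that the answer is yes when $\dim_\Q X\le2$. In all dimensions, the Theorem produces a generalized manifold as soon as the numerical condition (c) holds. That condition holds, for example, if $X$ is $n$-dimensional and contains an $n$-cell, or if $X$ is dimensionally full-valued. We have not been able to decide whether (c) is automatic; see Section 4. Valov \cite{V2} has stated that all finite-dimensional homogeneous absolute neighborhood retracts are dimensionally full-valued, which would give (b)$\Rightarrow$(c). Our proof does not use that result.

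Our starting point was the article of Ancel and Bellamy \cite{AB}. They proved that a connected homogeneous locally conical space other than a $1$-manifold is strongly $n$-homogeneous for every $n$. Sliding along the lines of a cone is an isotopy. Hence, by the argument that proves Corollary 2, their spaces are isotopically homogeneous. The Theorem keeps these isotopies and discards the cones.

The Hilbert cube and the infinite-dimensional torus are isotopically homogeneous, so finite dimension is needed. Ordinary homogeneity is not enough either. The Menger curve satisfies (c) and is not a rational homology manifold. Jakobsche \cite{J} constructed homogeneous cohomology manifolds that satisfy (c) but not (b). Corollary 3 may be compared with Fadell's theorem \cite{F}, which excludes absolute retracts in which the homeomorphism moving $x$ to $y$ can be chosen, locally, to depend continuously on $y$.

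\section{Isotopically homogeneous spaces}

In this section and the next, $X$ is locally compact and isotopically homogeneous, $n=\dim X<\infty$ and $e=\dim_\Q X$. Since $X$ is path connected, either it is a point or $1\le e\le n$. We assume the latter.

The isotopies of $X$ are the paths that start at the identity in the homeomorphism group of $X$, which is a Polish group in the complemented compact-open topology. With pointwise multiplication and the compact-open topology, these paths form a Polish group $P$. We write $1$ for its identity element. For $g,k\in P$ and $t\in[0,1]$, define $g^t$, $\bar k$ and $k\star g$ in $P$ by
\[
(g^t)_s=g_{ts},\qquad \bar k_s=k_{1-s}k_1^{-1},\qquad
(k\star g)_s=\begin{cases}g_{2s}&s\le 1/2,\\ k_{2s-1}g_1&s\ge1/2.\end{cases}
\]
The identity of $P$ has arbitrarily small open neighborhoods that are closed under the operations $g\mapsto g^t$. In particular, $P$ is locally path connected.

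\begin{definition}
The \emph{track} of $g\in P$ at $x\in X$ is the path $t\mapsto g_t(x)$.
\end{definition}

Reverses and concatenations of tracks are tracks, by means of $\bar k$ and $k\star g$. The theorem of Effros \cite{E,A} says that if a Polish group acts continuously and transitively on a completely metrizable space, then the orbit maps are open. For $P$ it gives:
\begin{equation}\label{effros}
\text{if $N$ is a neighborhood of $1$, then $\{k_1(x):k\in N\}$ is a neighborhood of $x$.}
\end{equation}
Therefore $X$ is locally path connected, and any two points of a connected open set $U$ are joined by a track in $U$.

We use some standard facts of dimension theory \cite[II.16]{Bre2}, \cite{HW}. On open subsets of $X$, the functor $H^p_c$ vanishes on all sheaves when $p>n$, and on sheaves of $\Q$-vector spaces when $p>e$. Moreover, $H^n_c(V;\Z)\ne0$ for some open $V$. In the top degree, $H^n_c(V;-)$ is right exact and commutes with direct sums. Thus $H^n_c(V;A)=H^n_c(V;\Z)\otimes A$, and $H^n_c(V;\Z)$ is generated by classes coming from the members of any open cover of $V$. The same is true of $H^e_c$ over $\Q$. By homogeneity, it follows that
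\begin{equation}\label{small}
\begin{gathered}
\text{every nonempty open set contains connected open sets $V$ and $V'$}\\
\text{with $H^n_c(V;\Z)\ne0$ and $H^e_c(V';\Q)\neq0$.}
\end{gathered}
\end{equation}
Finally, suppose that a path of homeomorphisms $h_t$ keeps the compact closure of an open set $O$ inside an open set $V$. Then the collapsing maps between the one-point compactifications of $V$ and $O$ are homotopic, so
\begin{equation}\label{collapse}
\text{the map $H^q_c(O)\to H^q_c(V)$ induced by $h_t|O$ does not depend on $t$.}
\end{equation}

The proof rests on the next three definitions.

\begin{definition}
For a connected open set $U\subset X$ and a point $x_0\in U$, let $E(U,x_0)$ be the space of all $g\in P$ whose track at $x_0$ lies in $U$. Define $\pi:E(U,x_0)\to U$ by $\pi(g)=g_1(x_0)$.
\end{definition}

\begin{definition}
Let $f:E\to Z$ be a map to a locally compact space, and let $R$ be $\Z$, $\Z/k$ or $\Q$. Let $\cA_q(f;R)$ be the sheaf on $Z$ generated by the presheaf $V\mapsto H_q(E,E-f^{-1}(V);R)$. If $c$ is an integral singular $n$-chain in $E$ and $\theta\in H^n_c(Z-f(|\partial c|);\Z)$, then the \emph{degree} of the pair $(c,\theta)$ is the integer $\langle f^*\theta,c\rangle$.
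\end{definition}

\noindent Here $|c|$ denotes the compact carrier of $c$. The stalk of $\cA_q(f;R)$ at $z$ is $H_q(E,E-f^{-1}(z);R)$. A $q$-chain $c$ defines a section $z\mapsto[c]_z$ over $Z-f(|\partial c|)$, and every germ arises in this way.

\begin{definition}
A local homeomorphism $p:Y\to U$ is \emph{traceable} if $Y$ is Hausdorff and every track in $U$ has a lift to $Y$ starting at any prescribed point over its initial point. A sheaf is traceable if its total space is.
\end{definition}

Here is the plan. We study the local homology of the space of isotopies along the fibers of $\pi$. Lemma 1 shows that, because $X$ is finite-dimensional, some chain of isotopies cannot be pushed off a fiber. Lemma 2 shows that local homology classes can be carried along tracks. Lemma 3 uses the compactness of such a chain to prove that all traceable sheaves have finite monodromy near each point. Over $\Q$ one can then average, and under (c) this yields an $n$-chain of isotopies of some degree $m\neq0$. Lemma 4 sweeps a small set by this chain. Since $X$ has no cohomology above degree $n$, the number $m$ annihilates the cohomology that survives to the small set. Lemma 5 deduces that $X$ is locally simply connected and that the monodromy is trivial. We can then repeat the argument over $\Z$, obtain $m=1$, and conclude that $X$ is locally contractible.

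The dimension shifting in Lemma 1, and the principle that a small motion does not change a local homology class, come from Bredon and Bryant \cite{Bre1,Bre2,Bry1}, who apply them to $X$ itself. Gleason and Palais \cite{GP} used families of paths in a group to exploit finite dimension.

\begin{lemma}\label{top}
Let $f:E\to Z$ and $R$ be as above, with $E\ne\varnothing$. Let $n\ge1$ be any integer such that $H^p_c$ vanishes on all sheaves of $R$-modules over $Z$ for $p>n$. Then there is a least $d$ with $\cA_d(f;R)\ne0$. It satisfies $d\le n$, and
\[
H^n_c(V;\cA_d(f;R))\cong H_{d-n}(f^{-1}(V);R)\quad\text{for every open }V\subset Z.
\]
If $d=n$, $\dim Z\le n$, and $R$ is $\Z$ or $\Q$, then the degrees of the pairs $(c,\theta)$ generate $R$ as an $R$-module.
\end{lemma}

\begin{proof}
For open $W\subset E$, let $\mathfrak S_q(W)$ be the direct limit of the group of singular $q$-chains of $W$ under barycentric subdivision. This is a complex of flabby cosheaves that computes singular homology \cite[V.1, VI.12]{Bre2}. Hence $V\mapsto\mathfrak S_q(f^{-1}(V))$ is a flabby cosheaf on $Z$. Every flabby cosheaf on a locally compact space is the cosheaf of compactly supported sections of a unique c-soft sheaf \cite[V.1.6]{Bre2}. We obtain a complex $\cL_*$ of c-soft sheaves with $\Gamma_c(V;\cL_q)=\mathfrak S_q(f^{-1}(V))$. Its stalk at $z$ is $\mathfrak S_*(E)/\mathfrak S_*(E-f^{-1}(z))$, so its homology sheaves are the $\cA_q=\cA_q(f;R)$.

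Let $d$ be any integer such that $\cA_q=0$ for $q<d$, and let $\mathcal Z$ be the sheaf of cycles in $\cL_d$. Then
\[
0\to\mathcal Z\to\cL_d\to\cL_{d-1}\to\dots\to\cL_0\to0
\]
is a c-soft resolution. Since $n\geq1$, it gives $H^n_c(V;\mathcal Z)\cong H_{d-n}(f^{-1}(V);R)$. The sequence $\cL_{d+1}\to\mathcal Z\to\cA_d\to0$ is exact, and $H^n_c(V;-)$ is right exact and vanishes on $\cL_{d+1}$. Therefore $H^n_c(V;\mathcal Z)\cong H^n_c(V;\cA_d)$. If $\cA_q=0$ for all $q<n$, we may take $d=n$ and $V=Z$. Then $\cA_n\ne0$ because $H_0(E;R)\ne0$. This proves the assertions about the least $d$.

Now assume the hypotheses of the last sentence of the lemma. The sections $[c]$ given by integral chains generate $\cA_n$. By right exactness, $H_0(E;R)=H^n_c(Z;\cA_n)$ is generated by the images of the homomorphisms
\[
H^n_c(Z-f(|\partial c|);\Z)\longrightarrow H_0(E;R)
\]
that these sections induce. Such a homomorphism is the cap product with $c$, and its composition with the augmentation sends $\theta$ to $\pm\langle f^*\theta,c\rangle$. To check this, note that the construction is natural in $E$ and $Z$. By Hopf's theorem, $\theta$ is induced by a map to $S^n$. So it suffices to consider the identity map of $S^n$, where the assertion is Poincar\'e duality. The augmentation is onto $R$, and the lemma follows.
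\end{proof}

The first two paragraphs use only that $\cL_*$ is a complex of c-soft sheaves in nonnegative degrees. They therefore apply also to the rational Borel--Moore chains of $X$ \cite[V.3, V.5]{Bre2}, whose homology sheaves are the $\cH_q$. The sections of that complex with compact supports in a nonempty connected open set have homology $\Q$ in degree $0$. Hence there is a least $d\le e$ with $\cH_d\ne0$, and for every nonempty connected open $V$,
\begin{equation}\label{BM}
H^e_c(V;\cH_d)\cong\begin{cases}0&\text{if }d<e,\\ \Q&\text{if }d=e.\end{cases}
\end{equation}

\begin{lemma}\label{transport}
Let $U$ be a connected open subset of $X$ and $x_0\in U$. Each of the sheaves $\cA_q(\pi;R)$, $\cA_q(\id_U;R)$ and $\cH_q|U$ is traceable, and its stalks are isomorphic to one another.
\end{lemma}

\begin{proof}
We start with $\cA=\cA_q(\pi;R)$. Suppose that the track of $k$ at $x$ lies in $U$. The same is true at all points of some open neighborhood $O$ of $x$. Define
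\[
T_k:\pi^{-1}(O)\to\pi^{-1}(k_1(O)),\qquad T_k(g)=k\star g .
\]
This map covers the homeomorphism $k_1$. Retracting a path that runs out and back shows that $T_kT_{\bar k}$ and $T_{\bar k}T_k$ are fiberwise homotopic to the identity. By excision, $T_k$ induces an isomorphism $k_*:\cA_x\to\cA_{k_1(x)}$. Also $1_*$ is the identity.

We claim that $(k,a)\mapsto k_*a$ is continuous. Fix $(l,a)$ in its domain. By subdivision, $a=[c]_x$, where the track of $l$ at each point of $\pi(|c|)$ lies in $U$. Since $\pi(|c|)$ and $\pi(|\partial c|)$ are compact, there are a path connected neighborhood $N$ of $l$ and a neighborhood $O'$ of $x$ with the following property. For all $k,k'\in N$, the tracks of $k$ at points of $\pi(|c|)\cup O'$ lie in $U$, and $k_1(O')$ misses $k'_1(\pi(|\partial c|))$. A path in $N$ from $l$ to $k$ then gives a homotopy from $T_lc$ to $T_kc$ during which the boundary stays off $\pi^{-1}(k_1(O'))$. Hence
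\[
k_*[c]_{x'}=[T_lc]_{k_1(x')}\qquad\text{for $k\in N$ and $x'\in O'$}.
\]
The right side is the value of one fixed section. This proves the claim.

It follows that $t\mapsto(k^t)_*a$ is a lift of the track of $k$ at $x$ starting at $a$. It also follows that if $s$ is a section near $x$, then
\begin{equation}\label{near}
k_*s(x)=s(k_1(x))\quad\text{for all $k$ near }1.
\end{equation}
Since $k_*$ is injective, \eqref{effros} and \eqref{near} show that two sections which differ at $x$ differ throughout a neighborhood of $x$. So $\cA$ is Hausdorff. Its stalks are isomorphic because any two points of $U$ are joined by a track.

For $\cA_q(\id_U;R)$, use the same argument with $k_1$ in place of $T_k$. For $\cH_q$, let $k_*$ again be induced by $k_1$. The continuity of $(k,a)\mapsto k_*a$ is then a consequence of \eqref{collapse}, and the rest is unchanged.
\end{proof}

\begin{lemma}\label{finite}
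Let $U$ be a connected open subset of $X$ and $x_0\in U$.
\begin{itemize}
\item[(i)] There is a connected open neighborhood $V\subset U$ of $x_0$ such that, for every traceable $p:Y\to U$, each component of $p^{-1}(V)$ is a finite-sheeted covering space of $V$.
\item[(ii)] If $\cF$ is a traceable sheaf of $\Q$-vector spaces on $U$, and $\cF_{x_0}$ contains $r$ linearly independent elements, then the constant sheaf $\Q^r$ is a direct summand of $\cF$ over a neighborhood of $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $E=E(U,x_0)$. By Lemmas \ref{top} and \ref{transport}, there is an integral $q$-chain $c$ in $E$ such that $[c]_{x_0}$ is defined and nonzero. Let $V$ be a connected open neighborhood of $x_0$ in $U-\pi(|\partial c|)$.

Put $F=\pi^{-1}(x_0)$. If $F$ is partitioned into relatively open sets $F_i$, then these form a discrete family of closed subsets of the metrizable space $E$. By excision,
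\[
H_q(E,E-F)=\bigoplus_iH_q(E,E-F_i).
\]
The same holds for every other fiber of $\pi$. We claim that some $g^*\in F$ has the following property: the class of $c$ in $H_q(E,E-F')$ is nonzero for every open and closed subset $F'$ of $F$ that contains $g^*$. Otherwise we could cover the compact set $|c|\cap F$ by finitely many disjoint open and closed sets for which this class is zero. The rest of $F$ misses $|c|$, so we would get $[c]_{x_0}=0$.

Now let $p:Y\to U$ be traceable. Lifts of paths are unique because $Y$ is Hausdorff. Write $k\cdot y$ for the endpoint of the lift, starting at $y$, of the track of $k$ at $p(y)$. Covering this lift by finitely many sheets shows that $k\cdot y$ depends continuously on $k$.

Fix any $y^*\in p^{-1}(x_0)$. Let $y=\overline{g^*}\cdot y^*$, and define $\lambda:E\to Y$ by $\lambda(g)=g\cdot y$. Then
\[
p\lambda=\pi,\qquad \lambda(g^*)=y^*,\qquad \lambda(k\star g)=k\cdot\lambda(g).
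\]
For $x\in V$, the sets $\lambda^{-1}(y')$ with $y'\in p^{-1}(x)$ partition $\pi^{-1}(x)$ into relatively open sets. So $[c]_x$ has a component in $H_q(E,E-\lambda^{-1}(y'))$ for each such $y'$. Let $Y_c$ be the set of all $y'\in p^{-1}(V)$ for which this component is nonzero. Then $y^*\in Y_c$ by the choice of $g^*$, and clearly $Y_c\subset\lambda(|c|)$.

The isomorphism $k_*$ of Lemma \ref{transport} carries the summand indexed by $y'$ onto the summand indexed by $k\cdot y'$. By \eqref{near}, when $k$ is near $1$ we have $y'\in Y_c$ if and only if $k\cdot y'\in Y_c$. By \eqref{effros}, these points $k\cdot y'$ fill a neighborhood of $y'$. Hence $Y_c$ is both open and closed in $p^{-1}(V)$. It lies in the compact set $\lambda(|c|)$, so $Y_c\to V$ is a proper local homeomorphism, that is, a finite-sheeted covering. The component of $p^{-1}(V)$ through $y^*$ is a component of this covering. Finally, every component of $p^{-1}(V)$ meets $p^{-1}(x_0)$, because every point of $V$ is joined to $x_0$ by a track in $V$.

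(ii) Shrink the set $V$ of (i), keeping it connected, until the $r$ given germs extend to sections over $V$. The components of $\cF|V$ are still finite-sheeted coverings. For $x\in V$, the group $\pi_1(V,x)$ acts linearly on $\cF_x$, and its orbits are the fibers of these coverings. Send each germ to the average of its orbit. This is a sheaf homomorphism that projects $\cF|V$ onto the subsheaf of invariant germs. That subsheaf is constant, and its stalk has dimension at least $r$.
\end{proof}

\begin{lemma}\label{sweep}
Suppose that some pair $(c,\theta)$ for $\pi:E(U,x_0)\to U$ has degree $m$. Then $x_0$ has a connected open neighborhood $V\subset U$ such that $m\,u|V=0$ for every $j\ge1$, every locally constant sheaf $\cM$ on $U$, and every $u\in H^j(U;\cM)$.
\end{lemma}

\begin{proof}
There are a finite CW pair $(K,L)$, a cellular $n$-cycle $\kappa$ of $(K,L)$, and a map $g:K\to E(U,x_0)$ such that $g_\#\kappa=c$ and $g(L)=|\partial c|$. The class $\theta$ comes from $H^n_c(W;\Z)=H^n(U,U-W;\Z)$, where $W$ is an open set whose closure is a compact subset of $U-\pi(|\partial c|)$.

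By compactness, $x_0$ has a connected open neighborhood $V$ with compact closure $C\subset U$ such that the formula
\[
\Phi_t(a,x)=g(a)_t(x)\qquad(a\in K,\ x\in C,\ 0\le t\le1)
\]
defines a homotopy $\Phi_t:K\times C\to U$ with $\Phi_1(L\times C)\subset U-W$. The map $\Phi_0$ is the projection $\rho:K\times C\to C$. Hence the homotopy identifies $\Phi_1^*\cM$ with $\rho^*(\cM|C)$, and $\Phi_1^*u$ with $\rho^*(u|C)$.

The product $\theta\smile u$ lies in $H^{n+j}(U,U-W;\cM)=H^{n+j}_c(W;\cM)$. This group is zero because $\dim X=n$. Therefore
\[
\Phi_1^*\theta\smile\rho^*(u|C)=0\quad\text{in }H^{n+j}(K\times C,L\times C;\rho^*(\cM|C)).
\]
Taking the slant product with $\kappa$ gives $(\Phi_1^*\theta/\kappa)\smile(u|C)=0$ in $H^j(C;\cM)$. The class $\Phi_1^*\theta/\kappa\in H^0(C;\Z)$ is a constant function because $C$ is connected. Its value at $x_0$ is $\langle\pi^*\theta,c\rangle=m$. So $m\,u|C=0$.
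\end{proof}

\begin{lemma}\label{simply}
Suppose that for every connected open $U\subset X$ and every $x_0\in U$, some pair for $\pi:E(U,x_0)\to U$ has nonzero degree. Then $X$ is $LC^1$. Moreover, each point of a connected open set $U$ has a neighborhood on which every traceable sheaf over $U$ is constant.
\end{lemma}

\begin{proof}
Fix $U$ and $x_0$, and take $m\ne0$ and $V$ as in Lemma \ref{sweep}. For an open cover $\cU$ of $U$, let $\Pi(\cU)$ be the normal subgroup of $\pi_1(U,x_0)$ generated by the loops $\alpha\beta\alpha^{-1}$ in which $\beta$ is a loop in a member of $\cU$. There is a regular covering $Y_\cU\to U$ with group $\Pi(\cU)$, and the group of every connected covering of $U$ contains some $\Pi(\cU)$ \cite[\S2.5]{Sp}. Let $\Gamma_\cU$ be the image of $\pi_1(V,x_0)$ in $\pi_1(U,x_0)/\Pi(\cU)$.

Let $\cF$ be the locally constant sheaf whose stalks are the finitely supported integer-valued functions on the fibers of $Y_\cU$. Summation over the fibers gives an exact sequence $0\to\cM\to\cF\to\Z\to0$. Let $u\in H^1(U;\cM)$ be the coboundary of $1$. The equation $m\,u|V=0$ says that $\cF$ has a section over $V$ with sum $m$. Thus some finitely supported $\Gamma_\cU$-invariant function on the fiber over $x_0$ has sum $m$. Since $\Gamma_\cU$ acts freely on this fiber, it is finite and its order divides $m$.

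Choose $\cU_0$ so that $\Gamma_{\cU_0}$ has maximal order. For every refinement $\cU$ of $\cU_0$, the surjection $\Gamma_\cU\to\Gamma_{\cU_0}$ is an isomorphism. Let $V'\subset V$ be a connected open neighborhood of $x_0$ that lies in a member of $\cU_0$. Then the image of $\pi_1(V',x_0)$ lies in $\Pi(\cU)$ for \emph{every} $\cU$. This has two consequences.

First, every covering of $U$ is trivial over $V'$. Apply this statement, with $U$ replaced by the neighborhood given by Lemma \ref{finite}(i). We obtain the assertion about traceable sheaves.

Second, every loop in $V'$ extends to a map into $U$ of a disk with finitely many holes, in such a way that the boundaries of the holes go to loops as small as we please. Embed $X$ in Hilbert space. Let $\epsilon>0$ be so small that the closed $\epsilon$-ball $B$ about $x_0$ in $X$ is compact. By Lebesgue's covering lemma, there are numbers $0<\delta_i<2^{-i-1}\epsilon$, for $i\ge1$, with the following property. Every loop in $B$ of diameter less than $\delta_i$ extends over a disk with holes so that the image has diameter less than $2^{-i-1}\epsilon$ and the boundaries of the holes go to loops of diameter less than $\delta_{i+1}$.

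Start with a loop in the open $(\delta_1/2)$-ball about $x_0$. Apply this construction to it, then to the resulting holes, and so on. All the images stay in $B$. After each step, fill the remaining holes by coning in Hilbert space. The resulting maps of the disk converge uniformly, and their limit is a null-homotopy in $B$. Hence $X$ is $LC^1$.
\end{proof}

\section{The proof of the Theorem}

\noindent\emph{$X$ is a rational homology manifold.}
Let $d$ be least with $\cH_d\ne0$. By Lemmas \ref{transport} and \ref{finite}(ii), the constant sheaf $\Q$ is a direct summand of $\cH_d$ over some nonempty open set. By \eqref{small}, this set contains a connected open $V$ with $H^e_c(V;\Q)\ne0$. Thus $H^e_c(V;\cH_d)\ne0$, and \eqref{BM} gives $d=e$. Also $\cH_q=0$ for $q>e$ by the definition of $e$.

If a stalk of $\cH_e$ had dimension at least $2$, the same argument would give a connected open $V$ with $\dim H^e_c(V;\cH_e)\ge2$. This contradicts \eqref{BM}. So all the stalks are one-dimensional. By Lemma \ref{finite}(ii), $\cH_e$ is locally constant.

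\medskip
\noindent\emph{Proof that} (c) \emph{implies} (a).
Assume $e=n$. We proceed in four steps.

\emph{Step 1: pairs of nonzero degree.} Fix a connected open $U$ and a point $x_0\in U$. Let $d$ be least with $\cA_d(\pi;\Q)\ne0$. As above, Lemmas \ref{transport} and \ref{finite}(ii) together with \eqref{small} give an open $V\subset U$ with $H^n_c(V;\cA_d(\pi;\Q))\ne0$. By Lemma \ref{top}, $d=n$, and some pair $(c,\theta)$ has nonzero degree. Since $U$ and $x_0$ were arbitrary, Lemma \ref{simply} applies.

Furthermore, for some component $V$ of $U-\pi(|\partial c|)$, evaluation on $c$ is a nonzero homomorphism $H^n_c(V;\Z)\to\Z$. Hence
\begin{equation}\label{summand}
\begin{gathered}
\text{every nonempty open set contains a connected open set $V$}\\
\text{such that $\Z$ is a direct summand of $H^n_c(V;\Z)$.}
\end{gathered}
\end{equation}

\emph{Step 2: the degrees generate $\Z$.} Again fix $U$ and $x_0$. Now let $d$ be least with $\cA_d(\pi;\Z)\ne0$. By Lemmas \ref{transport} and \ref{simply}, this sheaf is constant near $x_0$, with some stalk $A\ne0$. Choose $V$ as in \eqref{summand} inside the set on which it is constant. Then
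\[
H^n_c(V;\cA_d(\pi;\Z))=H^n_c(V;\Z)\otimes A
\]
has $A$ as a direct summand. So Lemma \ref{top} gives $d=n$, and there are finitely many pairs whose degrees have greatest common divisor $1$. Apply Lemma \ref{sweep} to each of them and intersect the resulting neighborhoods. We obtain a neighborhood $V'$ of $x_0$ such that
\begin{equation}\label{clc}
H^j(U;M)\to H^j(V';M)\ \text{ is zero for all $j\ge1$ and all abelian groups $M$.}
\end{equation}

\emph{Step 3: $X$ is an ENR.} Let $B$ be a compact neighborhood of $x_0$. Choose $U\subset B$, then $V'$ as in \eqref{clc}, and then a compact neighborhood $B'\subset V'$ of $x_0$. Let $B\to K$ be a map to a finite polyhedron and let $j\ge1$. Choose a class in $H^j(K;H_j(K;\Z))$ whose evaluation map is the identity of $H_j(K;\Z)$. By \eqref{clc}, this class vanishes on $B'$. Hence the map $\check H_j(B';\Z)\to H_j(K;\Z)$ is zero. Passing to the limit over the nerves of $B$, we see that $\check H_j(B';\Z)\to\check H_j(B;\Z)$ is zero.

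Thus $X$ is locally connected in all degrees in the sense of integral \v{C}ech homology, and it is $LC^1$ by Step 1. A locally compact metric space with these two properties is $LC^k$ for every $k$. This is a theorem of Hurewicz \cite{H} for compact spaces and of Newman \cite{N} for locally compact ones. An $n$-dimensional locally compact $LC^n$ space is an ENR \cite{Bo}.

\emph{Step 4: the local homology.} The stalk of $\cA_q(\id_X;\Z)$ at $x$ is $H_q(X,X-\{x\};\Z)$. By Lemmas \ref{transport} and \ref{simply}, these sheaves are locally constant. The argument of Step 2 shows that they vanish for $q<n$. Let $A$ be the stalk for $q=n$. Choose $V$ as in \eqref{summand}, so small that the sheaf is constant on it. Lemma \ref{top} gives
\[
H^n_c(V;\Z)\otimes A\cong H_0(V;\Z)=\Z.
\]
So $A$ is a nonzero direct summand of $\Z$, and $A\cong\Z$. Finally, the inclusion of a compact pair into $(X,X-\{x\})$ factors up to homotopy through a polyhedral pair of dimension at most $n$, since $X$ is an $n$-dimensional ENR. Hence the local homology vanishes for $q>n$. This proves (a).

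\medskip
\noindent\emph{Proof that} (b) \emph{implies} (c).
Assume that $X$ is locally contractible, so that it is an ENR \cite{Bo}. By Lemma \ref{finite}(i), there is a nonempty open set on which every traceable sheaf over $X$ is constant: take one that is null-homotopic in the neighborhood provided by that lemma. Inside it, use \eqref{small} to choose a connected open $V$ with $T=H^n_c(V;\Z)\ne0$.

We first show that $T$ is finitely generated. Let $V'$ be a nonempty open set with compact closure in $V$. Since $X$ is an ENR, the image of $H^n_c(V';\Z)$ in $T$ is finitely generated \cite[II.17]{Bre2}. Each $x\in V$ is joined to $V'$ by a track in $V$. So $x$ has a relatively compact open neighborhood $O$ whose closure is moved into $V'$, within $V$, by an isotopy. By \eqref{collapse}, the image of $H^n_c(O;\Z)$ in $T$ lies in the image of $H^n_c(V';\Z)$. These sets $O$ cover $V$, so $H^n_c(V';\Z)\to T$ is onto.

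Suppose that $T$ is finite. Let $p$ be a prime dividing its order, and let $R=\Z/p^j$ with $p^j>|T|$. Let $d$ be least with $\cA_d(\id_X;R)\ne0$, and let $A$ be the stalk of this sheaf. Both $T/pT$ and $A/pA$ are nonzero, so $T\otimes A\ne0$. By Lemma \ref{top}, $d=n$ and
\[
T\otimes A\cong H_0(V;R)=\Z/p^j.
\]
This is impossible, because $|T|$ annihilates the left side. So $T$ is infinite and finitely generated. Therefore $H^n_c(V;\Q)=T\otimes\Q\ne0$, which proves (c).

\medskip
Condition (a) implies (b) because every ENR is locally contractible. It remains to consider the case $n\le3$. If $e=3$, then (c) holds. If $e\le2$, we use Wilder's theorem that a second countable homology manifold of dimension at most $2$ over a field is a topological manifold \cite[V.16.32]{Bre2}. This completes the proof of the Theorem. \qed

\begin{proof}[Proof of the corollaries]
Corollary 1 is the implication (b)$\Rightarrow$(a).

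For Corollary 2, write $x\sim y$ if some isotopy carries $x$ to $y$. This is an equivalence relation, and it is preserved by every homeomorphism of the space. A non-constant isotopy provides two distinct equivalent points. By $2$-homogeneity, all points are equivalent. Now apply Corollary 1.

For Corollary 3, suppose that $X$ is a nondegenerate finite-dimensional isotopically homogeneous continuum with the integral \v{C}ech cohomology of a point. Then $H^j(X;M)=0$ for all $j\ge1$ and all abelian groups $M$. The locally constant sheaf $\cH_e$ is classified by an element of $H^1(X;\Q^\times)=0$, so it is constant. Then \eqref{BM}, with $V=X$, gives $H^e(X;\Q)\cong\Q$. This is a contradiction.
\end{proof}

\section{Questions}

\emph{Can condition} (c) \emph{fail?} The argument above does not decide this when $\dim X\ge4$. Suppose that the $p$-adic integers acted freely on a generalized $e$-manifold, commuting with a transitive group of isotopies, and with finite-dimensional orbit space. That orbit space would be isotopically homogeneous. By Yang's theorem \cite{Y}, it would have rational dimension $e$ and dimension $e+2$. So a proof that (c) is automatic would contain a statement of Hilbert--Smith type. A proof of the Hilbert--Smith conjecture for manifolds is given in the recent preprint \cite{O}. We do not know whether every failure of (c) would have to come from a group action.

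\emph{Does an isotopically homogeneous generalized manifold of dimension at least $5$ have the disjoint disks property?} If so, the only remaining obstruction to its being a manifold would be Quinn's resolution obstruction; see \cite{Q}.

Finally, we have not proved the Modified Bing--Borsuk Conjecture in full. Our method needs chains in the homeomorphism group, and it says nothing about a homogeneous ENR that has no non-constant isotopies.

\section{Appendix: Orbits of path connected groups}

Lemma \ref{top} also shows that local compactness comes for free. The following statement is a counterpart for coset spaces of the theorem of Gleason and Palais \cite{GP} on finite-dimensional groups. Together with the Theorem, it gives a topological version of Sussmann's theorem \cite{Su} that the orbits of a family of flows are immersed submanifolds.

\begin{orbit}
Let a path connected Polish group $G$ act continuously on a finite-dimensional space $Z$. Then each orbit is the image of a continuous injection $O\to Z$, where $O$ is locally compact and isotopically homogeneous and $\dim O\le\dim Z$. If the action is transitive and $Z$ is completely metrizable, then this injection is a homeomorphism.
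\end{orbit}

\begin{proof}
Let $P$ now be the Polish group of paths in $G$ that start at the identity. Fix $z_0\in Z$, define $f:P\to Z$ by $f(g)=g_1z_0$, and let $H=f^{-1}(z_0)$. Then $H$ is a closed subgroup of $P$. The coset space $O=P/H$ is Polish, and $f$ induces a continuous injection of $O$ onto the orbit of $z_0$. Each $g\in P$ defines an isotopy $t\mapsto g^t$ of $O$, so $O$ is isotopically homogeneous.

Embed $Z$ in a finite-dimensional compact metric space \cite{HW}, and apply Lemma \ref{top} to $f$. The nonempty fibers of $f$ are the translates of $H$. Hence some $q$-chain $c$ represents a nonzero element of $H_q(P,P-H;\Z)$.

Since $|\partial c|$ is compact and misses $H$, there is a neighborhood $N$ of $1$ such that $k^t|\partial c|$ misses $kH$ for all $k\in N$ and all $t\in[0,1]$. For $k\in N$, the chains $c$ and $kc$ therefore represent the same element of $H_q(P,P-kH;\Z)$. This element is nonzero, because it is a translate of the class of $c$. So $|c|$ meets $kH$. Thus the image of the compact set $|c|$ in $O$ contains the image of $N$, which is a neighborhood of the base point. Hence $O$ is locally compact.

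It follows that $O$ is a countable union of compact sets, each of which embeds in $Z$. So $\dim O\le\dim Z$. The last assertion is Effros' theorem applied to $P$.
\end{proof}

By the Theorem, every such orbit is an injectively immersed rational homology manifold. It is an injectively immersed generalized manifold whenever $\dim O\le3$ or $\dim_\Q O=\dim O$.

\end{document}
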